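\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ordering of the rotational and tidal properties of relativistic stars by stiffness and axion angle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The maximum mass, moment of inertia and tidal deformability of self-bound quark stars were recently found to grow with the axion angle $\theta$, for five angles and one parameter set.
We prove a general comparison theorem behind this trend.
Suppose that one equation of state (EOS) has no greater energy density than another at each pressure.
Then it supports every mass that the other supports, and its star of lowest central pressure at that mass encloses no more mass within any radius.
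This ordering of the mass profiles strictly increases the moment of inertia and the electric tidal deformability of every multipole order, unless the stars coincide.
The proof holds in full general relativity, for finite EOS differences, with density jumps, and up to the Buchdahl limit.
An integral criterion extends it to EOSs that cross.
At first order in the light-quark mass, chirally restored axion-PNJL matter is ordered over the whole interval $0\le\theta\le\pi$, so the theorem applies to all angles.
We also obtain analytic proofs that the uniform star has the largest Love numbers at given compactness, and that the stiffest causal EOS maximizes the mass, radius, moment of inertia and tidal deformabilities.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Spin and tides test how mass is distributed inside a compact star.
Pulsar timing gives access to the moment of inertia $I$~\cite{LS}, and binary inspirals to the dimensionless tidal deformability $\bar\Lambda$~\cite{GW}.
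Both follow from linear perturbations of a static star~\cite{Hartle67,Hinderer,DN}, and they are linked by the approximate I-Love relation~\cite{YY}.

These measurements are commonly read with the rule that a stiffer equation of state (EOS) gives a larger maximum mass and, at fixed mass, a larger radius $R$, $I$ and $\bar\Lambda$.
In general relativity (GR) the rule is not evident.
Pressure is itself a source of gravity, and the tidal equation contains the sound speed, which an ordering of two EOS curves does not control.

Most work on this question concerns extremal models.
Rhoades and Ruffini~\cite{RR} argued that the stiffest causal EOS maximizes the mass, and Hartle~\cite{Hartle78} noted that their variational argument was incomplete.
Sabbadini and Hartle~\cite{SH} derived bounds on $I$.
Van Oeveren and Friedman~\cite{VF} computed an upper limit on $\bar\Lambda$ by adopting the stiffest causal EOS.
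Most recently, Sun and Lattimer~\cite{SL} treated the mass, radius, moment of inertia, binding energy and quadrupolar deformability with Pontryagin's principle.
They obtain the required signs of the switching functions by integrating the structure and costate equations numerically.

Other studies are perturbative or use model density profiles.
Chan \textit{et al.}~\cite{Chan} expanded self-bound stars in the compactness.
Hu \textit{et al.}~\cite{Hu} computed the linear response to arbitrary changes of the EOS.
From a family of Tolman VII models, Katagiri \textit{et al.}~\cite{Katagiri} suggested that incompressible stars have the strongest possible response.

Quark matter at a fixed axion angle $\theta$ provides a concrete case.
Zhou \textit{et al.}~\cite{Zhou} found that $\theta$ stiffens the Polyakov-loop Nambu--Jona-Lasinio (PNJL) EOS.
Islam \textit{et al.}~\cite{Islam} computed the corresponding rotating and tidally deformed stars for five angles.
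Between $\theta=0$ and $\pi$, their maximum mass grows from $1.68$ to $1.95\,M_\odot$.
At $1.338\,M_\odot$, $I$ grows by $13\%$ and $\bar\Lambda$ by $60\%$.

We are not aware of a proof that these observables are ordered for a general ordered pair of EOSs.
Here we give one.
We write the equilibrium, frame-dragging and tidal equations as three first-order equations that contain neither the energy density nor the sound speed, and then compare two stars directly.

We find that stiffening moves mass outward at every radius (Theorem~\ref{th:mass}).
Any such displacement increases all electric tidal deformabilities (Theorem~\ref{th:tide}) and the moment of inertia (Theorem~\ref{th:inertia}).
No step is numerical, and neither EOS has to be extremal or close to the other.
The dependence on $\theta$ follows in Corollary~\ref{cor:theta}, and the causal upper limits are another special case.
We do not treat the spin-induced quadrupole moment.

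Section~\ref{sec:eos} derives the ordering of the EOS in $\theta$.
Section~\ref{sec:method} reformulates the stellar equations.
The theorems and their consequences are in Sec.~\ref{sec:results}, followed by conclusions in Sec.~\ref{sec:conclusions}.
Units are such that $G=c=1$.

\section{Axion-PNJL quark matter}
\label{sec:eos}

\subsection{Model}

We take the zero-temperature mean-field model of Refs.~\cite{Zhou,Islam}, with $m_u=m_d=m_q$.
Its four-quark interactions are invariant under axial rotations.
The only terms that change under a common axial rotation of $u$ and $d$ are
\begin{multline}
 \mathcal L_{\rm br}=-m_q(\bar uu+\bar dd)\\
 -K\left\{e^{i\theta}\det{}_f[\bar\psi(1+\gamma_5)\psi]+\text{h.c.}\right\}.
\end{multline}
Multiplying $u$ and $d$ by $e^{-i\theta\gamma_5/4}$ moves the phase from the determinant to the mass term.
The thermodynamic potential $\Omega$ therefore depends on $m_q$ and $\theta$ only through $z=m_qe^{i\theta/2}$.
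A further rotation by $e^{i\pi\gamma_5/2}$ preserves the determinant and reverses the signs of $z$ and of the light-quark condensates.

For neutral matter in $\beta$ equilibrium,
\begin{equation}
 P=-(\Omega-\Omega_0)-B,\qquad \eps=-P+\mu_B\rho_B .
 \label{eq:Peps}
\end{equation}
Here $\Omega_0$ is the vacuum potential at the same $\theta$, $B$ is the bag constant, and $\mu_B$ and $\rho_B$ are the baryon chemical potential and density.

\subsection{Equation of state}
\label{sec:expansion}

We expand about $m_q=0$, keeping the strange-quark mass and all couplings arbitrary.
We assume the following at $m_q=0$.

(A) The vacuum is unique up to chiral rotations, with light-quark condensates of magnitude $\Sigma>0$.

(B) In a neighbourhood of a finite pressure range $[0,P_{\max}]$, the equilibrium phase is unique and has vanishing light-quark condensates. It solves the mean-field and neutrality equations with nonsingular Jacobian, and $d\rho_B/d\mu_B>0$.

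We denote the EOS at $m_q=0$ by $\eps_\chi(P)$.

The mean-field equations are continuously differentiable, also at particle thresholds, where densities start with a power $3/2$.
By (B) and the implicit function theorem, $\Omega$ and $\rho_B$ are $C^1$ functions of $\mu_B$ and $z$.
They are even in $z$ by the symmetry above.
At fixed $\mu_B$ they thus change by $o(m_q)$, uniformly over the range considered.

The vacuum responds at first order.
Its $u$ and $d$ condensates have opposite phases $\pm\varphi$, and the mass term contributes $-2m_q\Sigma\cos(\theta/2)\cos\varphi$.
For $0\le\theta\le\pi$, minimizing over $\varphi$ gives the standard result~\cite{LeutSm}
\begin{gather}
 \Omega_0=\Omega_0|_{m_q=0}-B_\theta+o(m_q),\nonumber\\
 B_\theta=2m_q\Sigma\cos(\theta/2).
\end{gather}
Equation~\eqref{eq:Peps} then yields
\begin{equation}
 \eps_\theta(P)=\eps_\chi(P+B_\theta)+B_\theta+o(m_q).
 \label{eq:shift}
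\end{equation}
At this order the angle shifts the bag constant.
That the $\theta$ dependence of the dense phase comes from the vacuum potential was noted for two flavours in Ref.~\cite{Zhang}.

\subsection{Properties of the EOS}
\label{sec:properties}

We call an EOS \emph{admissible} if $\eps(P)$ is nondecreasing and piecewise smooth, with $\eps_s=\eps(0)>0$.
Finitely many jumps are allowed, and causality is not required.
The class includes quark matter and incompressible matter.
It also includes hadronic and hybrid matter with a crust that ends at the density of solid iron.

We call $\eps_1$ \emph{stiffer} than $\eps_0$ on a pressure range if
\begin{equation}
 \eps_1(P)\le\eps_0(P)
 \label{eq:order}
\end{equation}
there.
The sound speeds need not be ordered.

Since $\eps_\chi$ increases with $P$, Eq.~\eqref{eq:shift} gives, for $0\le\theta_0<\theta_1\le\pi$,
\begin{equation}
 \eps_{\theta_0}(P)-\eps_{\theta_1}(P)\ge B_{\theta_0}-B_{\theta_1}+o(m_q),
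 \label{eq:thetaorder}
\end{equation}
with $B_{\theta_0}>B_{\theta_1}$.
The first-order family is thus strictly ordered for all angles at once.
In the unexpanded model, each pair of angles is strictly ordered on $[0,P_{\max}]$ when $m_q$ is small enough.

At $m_q=5.5$~MeV we rely on the published tables.
Islam \textit{et al.}~\cite{Islam} report that the five curves are ordered above $\eps\approx250$~MeV\,fm$^{-3}$, with surface densities of $230$--$239$~MeV\,fm$^{-3}$ and peaks of $c_s^2=dP/d\eps$ no higher than $0.405$.
Equation~\eqref{eq:order} can then fail only for $P\lesssim8$~MeV\,fm$^{-3}$.
Theorem~\ref{th:mass} includes a criterion for such crossings.

\section{Slowly rotating stars in general relativity}
\label{sec:method}

\subsection{Equilibrium and slow rotation}

We write the static metric with $g_{tt}=-e^{\nu}$ and $g_{rr}=s^{-2}$, where $s=\sqrt{1-2m/r}$.
A prime denotes $d/dr$, and $D=r\,d/dr$.
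We use the dimensionless quantities
\begin{gather}
 \beta=\frac mr,\qquad e=4\pi r^2\eps,\qquad p=4\pi r^2P,\nonumber\\
 b=\frac{\beta+p}{s^2},\qquad w=\frac{e+p}{s^2},\qquad \zeta=\frac{e+3p}{\beta+p}.
\end{gather}
The Tolman--Oppenheimer--Volkoff equations are
\begin{equation}
 D\beta=e-\beta,\quad Dp=2p-(e+p)b,\quad D\nu=2b .
 \label{eq:tov}
\end{equation}

A \emph{star} is a regular solution for an admissible EOS, continued by $\eps=P=0$ beyond its radius $R$.
Its mass is $M=m(R)$ and its compactness is $C=M/R$.
Each central pressure $P_c>0$ gives exactly one star; this is the standard existence and uniqueness theorem~\cite{RS}, applied layer by layer.
Since $P'\le-\frac{4\pi}{3}\eps_s^2r$ inside the star,
\begin{equation}
 R^2\le\frac{3P_c}{2\pi\eps_s^2}.
 \label{eq:small}
\end{equation}
Among the stars of given EOS and mass, we call the one with the lowest $P_c$ the \emph{principal star}.
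If $M(P_c)$ rises to a single maximum, the principal stars form the usual stable branch.

With $\gamma=sb$, Eq.~\eqref{eq:tov} gives
\begin{align}
 Ds&=s(b-w),\qquad D\gamma=\gamma(\zeta-1-b),\label{eq:Ds}\\
 Db&=(1+b)(1+w)-s^{-2}-2b^2,\label{eq:Db}\\
 D\zeta&=\zeta(3+w-\zeta)-(3+c_s^{-2})w.\label{eq:Dz}
\end{align}
We replace the pressure by $S=s+\gamma$, so that
\begin{equation}
 S=1+\frac{(1-s)^2}{2s}+\frac ps,\qquad p=sS-\frac{1+s^2}{2}.
 \label{eq:S}
\end{equation}
Similar combinations appear in proofs of compactness bounds~\cite{Bondi,KS}.
Adding the two equations~\eqref{eq:Ds} gives $DS=(2p-\gamma^2)/s$, that is,
\begin{equation}
 DS=4S-2s-\frac{1+S^2}{s}.
 \label{eq:DS}
\end{equation}
The energy density has cancelled.

Let $\varpi$ be the angular velocity of the fluid relative to the local inertial frames.
For $\eta=D\varpi/\varpi$, Hartle's equation~\cite{Hartle67} reads
\begin{equation}
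 D\eta=-\eta(\eta+3)+w(\eta+4),\qquad\eta(0)=0 .
\end{equation}
The solution is continuous and nonnegative, and outside the star
\begin{equation}
 I=\frac{r^3\eta}{6+2\eta}.
 \label{eq:I}
\end{equation}
By Eq.~\eqref{eq:Ds}, $Z=s(\eta+4)$ obeys $DZ=4Z-4s-Z(Z-S)/s$.
We subtract twice Eq.~\eqref{eq:DS} and set $Y=Z-2S$.
This gives
\begin{equation}
 DY=4Y-\frac{Y(Y+3S)-2}{s},\qquad Y(0)=2 .
 \label{eq:DY}
\end{equation}

\subsection{Static tidal response}

Fix $\ell\ge2$ and let $L=(\ell-1)(\ell+2)\ge4$.
The logarithmic derivative $y=DH/H$ of the even-parity metric perturbation satisfies~\cite{Hinderer,DN}
\begin{multline}
 Dy+y(y+1+2b-w)+2b\zeta\\
 +(3+c_s^{-2})w-4b^2=\frac{L+2}{s^2},
 \label{eq:y}
\end{multline}
with $y(0)=\ell$.
Here we used $(5e+9p)/s^2=2b\zeta+3w$.
At a density jump $[\eps]$, including the surface, $y$ jumps by $4\pi r^3[\eps]/(m+4\pi r^3P)$~\cite{DN,TK}.
This equals the jump of $\zeta$.

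The function $y_*=\zeta-2-2b$ satisfies
\begin{multline}
 y_*(y_*+1+2b-w)=-\zeta(3+w-\zeta)\\
 -2b\zeta+2(1+b)(1+w).
\end{multline}
Together with Eqs.~\eqref{eq:Db} and~\eqref{eq:Dz}, this shows that $y_*$ solves Eq.~\eqref{eq:y} with $L=0$.
The difference $u=y-y_*$ is continuous at every jump and obeys
\begin{equation}
 Du=\frac{L}{s^2}-u^2-u\,(2\zeta-3-2b-w).
\end{equation}
The sound speed is now absent, as it is in the Newtonian Clairaut--Radau equation and in Hartle's first-order quadrupole system~\cite{Hartle67}.
For $q=L/(su)$ we obtain
\begin{equation}
 D\ln q=\frac{L/q-q-3S}{s}+2\zeta,\qquad q(0)=\ell+2 .
 \label{eq:Dq}
\end{equation}

To remove the density as well, we define
\begin{equation}
 W=\frac{qS^2}{\gamma^2}=\frac{q}{(1-x)^2},\qquad x=\frac sS .
\end{equation}
Equations~\eqref{eq:Ds}, \eqref{eq:DS} and~\eqref{eq:Dq} give $D\ln W=\mathcal G(W,s,S)$, where
\begin{equation}
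 \mathcal G=8+\frac1s\left(\frac Lq-q-3S-\frac{2+4s^2}{S}\right)
 \label{eq:G}
\end{equation}
and $q$ stands for $W(1-s/S)^2$.

Outside the star~\cite{DN},
\begin{equation}
 H\propto\hat P_\ell+(2\ell-1)!!\,\bar\Lambda_\ell\,\hat Q_\ell .
 \label{eq:ext}
\end{equation}
Here $\hat P_\ell\sim(r/M)^\ell$ and $\hat Q_\ell\sim(M/r)^{\ell+1}$ are normalized associated Legendre functions of $r/M-1$, of order two.
The Love number is $k_\ell=\frac12(2\ell-1)!!\,C^{2\ell+1}\bar\Lambda_\ell$, and $\bar\Lambda=\bar\Lambda_2$.

\subsection{Interior bounds and validation}

The comparison requires three bounds.
The first is a local form of Buchdahl's inequality~\cite{Buchdahl,Bondi}.

\begin{lemma}
In every star, for all $r>0$,
\begin{gather}
 \tfrac13<s<1<S<1+2s<5s,\label{eq:b1}\\
 Y>0,\qquad Y(Y+3S)>2,\label{eq:b2}\\
 0<q<\infty,\qquad q(q+9)>L.\label{eq:b3}
\end{gather}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:S} gives $S>1$.
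The density does not increase outward, so $e\le3\beta$ and $-Ds=(e-\beta)/s\le(1-s^2)/s$.
Hence $X=S-2s$ obeys $DX\le(1-X^2)/s$.
It starts at $-1$, and by Gr\"onwall's inequality $1-X$ stays positive.
Combining $S<1+2s$ with $2sS\ge1+s^2$ gives $s>1/3$, which completes Eq.~\eqref{eq:b1}.

The function $U=Y(Y+3S)$ starts at $10$.
At a first radius with $U=2$ we would have $Y>0$, $DY=4Y$ and
\begin{equation}
 \frac{DU}{Y}=8Y+\frac3s\left(8sS-2s^2-1-S^2\right).
\end{equation}
Since $1\le2sS-s^2$, the bracket is at least $(S-s)(5s-S)+4s^2>0$.
Thus $DU>0$, which is impossible at a first crossing from above.

Finally, Eq.~\eqref{eq:b3} holds at the centre.
Where $q>0$ and $q(q+9)=L$, Eq.~\eqref{eq:Dq} gives $D\ln q=(9-3S)/s+2\zeta>0$, so this value is never reached.
Since $0\le\zeta\le3$, the right side of Eq.~\eqref{eq:Dq} is negative for large $q$, and $q$ stays finite.
\end{proof}

In particular $y>y_*$, and $y_*\to-2$ at infinity.
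The exterior solution therefore cannot be purely decaying, and $\bar\Lambda_\ell$ in Eq.~\eqref{eq:ext} is finite.

Exact solutions provide checks on the transformations.
In the Schwarzschild exterior, constant $\varpi$ gives $Y=3s-1/s$, which solves Eq.~\eqref{eq:DY}.
The quadrupolar field $H=r(r-2M)$ gives $q=1/S$, which solves Eq.~\eqref{eq:Dq}.
A uniform Newtonian star has $\zeta=3$ and $q=4$ for $\ell=2$, so $y(R^+)=-1$ and $k_2=3/4$.

\section{Results}
\label{sec:results}

Subscripts $0$ and $1$ label two stars, which are always compared at equal areal radius $r$.

\subsection{Equilibrium and tidal properties}

We first show that the mass profile controls $S$.
Let $\Pi=(S-1)/r^2$.
By Eq.~\eqref{eq:S}, $\Pi$ is positive and continuous, with $\Pi(0)=4\pi P_c$.

\begin{lemma}
\label{lem:in}
If $m_1(r)\le m_0(r)$ for all $r$, then $\Pi_1\le\Pi_0$ for all $r\ge0$.
If also $M_1<M_0$, the inequality is strict for all $r\ge0$.
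\end{lemma}

\begin{proof}
We have $s_1\ge s_0$.
By Eq.~\eqref{eq:DS}, $\delta=S_0-S_1$ obeys
\begin{equation}
 D\delta=a\,\delta-(s_1-s_0)\left(\frac{1+S_1^2}{s_0s_1}-2\right),
\end{equation}
with $a=4-(S_0+S_1)/s_0$.
The last bracket is positive by Eq.~\eqref{eq:b1}.
Thus $E\delta$ is nonincreasing in $r$, where $E=\exp(-\int a\,dr/r)$.

Outside both stars $S=(1+s^2)/(2s)$, which decreases with $s$.
There $\delta\ge0$, strictly if $M_1<M_0$, and the same then holds at all smaller $r>0$.
Near the centre $a=2+O(r^2)$, so $r^2E$ has a positive limit.
Hence $E\delta$ tends to a positive multiple of $\Pi_0(0)-\Pi_1(0)$, which covers $r=0$.
\end{proof}

\begin{theorem}
\label{th:mass}
Let $\eps_0$ and $\eps_1$ be admissible, and let star $0$ be any star of $\eps_0$, with mass $M$.
Assume one of the following.

\textup{(i)} $\eps_1$ is stiffer than $\eps_0$ on $[0,P_{c0}]$.

\textup{(ii)} On $[0,P_{c0}]$, $\eps_1$ is continuous with $d\eps_1/dP\le\alpha$ for a constant $\alpha$, and for all $r\le R_0$
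\begin{equation}
 \mathcal J(r)=\int_0^r4\pi\tilde r^2\exp(\alpha\nu_0/2)\,\Delta\,d\tilde r\ge0,
 \label{eq:J}
\end{equation}
where $\Delta(r)=\eps_0(P_0(r))-\eps_1(P_0(r))$.

Then $\eps_1$ has a star of mass $M$, and its principal star satisfies
\begin{equation}
 m_1(r)\le m_0(r)\quad\text{for all }r.
 \label{eq:nested}
\end{equation}
Moreover, $R_1\ge R_0$ and $P_{c1}\le P_{c0}$.
\end{theorem}

\begin{proof}
\emph{Step 1.}
We show that any star of $\eps_1$ with $\Pi_1\le\Pi_0$ on $[0,R_0]$ has $d=m_0-m_1\ge0$ there.
Equation~\eqref{eq:S} and $S_1\le S_0$ give
\begin{equation}
 p_1-p_0\le(s_1-s_0)\left(S_0-\frac{s_0+s_1}{2}\right),
 \label{eq:dp}
\end{equation}
where the last factor is positive and $s_1^2-s_0^2=2d/r$.

In case (i), $d<0$ implies $P_1\le P_0$.
The density of star $1$ is then at most $\eps_1(P_0)\le\eps_0(P_0)$, so $d'\ge0$.
As $d(0)=0$, $d$ cannot become negative.

In case (ii), let $d_+=\max(d,0)$.
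For $d>0$, the two factors in Eq.~\eqref{eq:dp} are at most $d/(rs_0)$ and $s_0b_0$.
Hence $p_1-p_0\le\nu_0'd_+/2$ for either sign of $d$.
Both pressures lie in $[0,P_{c0}]$, so
\begin{equation}
 d'\ge4\pi r^2\Delta-\tfrac12\alpha\nu_0'\,d_+ .
\end{equation}
The function $d_*=\exp(-\alpha\nu_0/2)\mathcal J\ge0$ satisfies the corresponding equality.
Wherever $d<d_*$ we have $d_+\le d_*$, and so $(d-d_*)'\ge0$.
Both functions vanish at the centre, so $d\ge d_*\ge0$.

\emph{Step 2.}
We now raise the central pressure $t$ of the star of $\eps_1$ from zero.
This is a sweeping argument of the kind used for elliptic equations~\cite{Sattinger}.
Write $m_t$, $M_t$ and $\Pi_t$ for that star.

For bounded $t$, the profiles $m_t$ and $P_t$ are uniformly Lipschitz in $r$, because $s>1/3$.
Each interface, including the surface, is crossed with $P'\le-\frac{4\pi}{3}\eps_s^2r$.
Uniform limits of these profiles therefore solve the integral form of Eq.~\eqref{eq:tov}.
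By the Arzel\`a--Ascoli theorem and uniqueness, the profiles depend continuously on $t$, uniformly in $r$.
So does $\Pi_t$, since $(1-s)^2/r^2=O(r^2)$ uniformly.
By Eq.~\eqref{eq:small}, $M_t$ and $\sup_r\Pi_t$ tend to zero with $t$.

Let $t_*$ be the largest number in $(0,P_{c0}]$ such that $M_t<M$ for all $t<t_*$.
Let $\mathcal A$ be the set of $t\in(0,t_*)$ for which $\Pi_t\le\Pi_0$ on $[0,R_0]$.
It contains all small $t$ and is closed in $(0,t_*)$.

For $t\in\mathcal A$, Step 1 gives $m_t\le m_0$ on $[0,R_0]$, and $M_t<M$ gives it beyond $R_0$.
Lemma~\ref{lem:in} then gives $\Pi_t<\Pi_0$ on the compact interval $[0,R_0]$.
Thus $\mathcal A$ is also open, and $\mathcal A=(0,t_*)$.

By continuity, $m_{t_*}\le m_0$ everywhere.
If $M_{t_*}<M$, Lemma~\ref{lem:in} at $r=0$ gives $t_*<P_{c0}$, and $t_*$ could be increased.
Hence $M_{t_*}=M$, and this is the principal star.
Finally, $m_1\le m_0<M$ for $r<R_0$, so $R_1\ge R_0$.
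\end{proof}

Star $0$ may be unstable or lie on a twin branch.
If Eq.~\eqref{eq:order} holds at all pressures, every mass of $\eps_0$ is attained by $\eps_1$, so
\begin{equation}
 M_{\max,1}\ge M_{\max,0}.
\end{equation}
If the curves cross once, with $\eps_1$ stiffer at high pressure, then $\mathcal J$ first rises and then falls.
Equation~\eqref{eq:J} then reduces to the single inequality $\mathcal J(R_0)\ge0$.

The tidal response is ordered by the mass profiles alone.

\begin{theorem}
\label{th:tide}
If two stars of equal mass satisfy Eq.~\eqref{eq:nested}, then $\bar\Lambda_{\ell,1}\ge\bar\Lambda_{\ell,0}$ for every $\ell\ge2$.
Equality for any $\ell$ implies $m_1\equiv m_0$.
\end{theorem}

\begin{proof}
We have $s_1\ge s_0$, and $S_1\le S_0$ by Lemma~\ref{lem:in}.
We claim that
\begin{equation}
 F=\mathcal G(W_0,s_1,S_1)-\mathcal G(W_0,s_0,S_0)\ge0,
 \label{eq:F}
\end{equation}
strictly wherever $s_1>s_0$.
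Fix $r$ and $W=W_0$.
First raise $s$ from $s_0$ to $s_1$ at $S=S_0$, and then lower $S$ to $S_1$.
Along this path $s<1<S$.

On the first leg, Eq.~\eqref{eq:G} gives
\begin{multline}
 s^2\partial_s\mathcal G=3S+\frac{2-4s^2}{S}+W(1-x^2)\\
 -\frac LW\,\frac{1-3x}{(1-x)^3}.
\end{multline}
For $x\ge1/3$ this is at least $3S-2/S>0$.
For $x<1/3$ we have $1/5<x_0\le x$, by Eq.~\eqref{eq:b1}.
The function $(1-3x)/(1-x)^3$ has derivative $-6x/(1-x)^4<0$.
Using Eq.~\eqref{eq:b3} for star $0$,
\begin{equation}
 \frac LW\,\frac{1-3x}{(1-x)^3}\le\frac{L}{q_0}\,\frac{1-3x_0}{1-x_0}<\frac{q_0+9}{2}.
\end{equation}
The other terms obey $W(1-x^2)\ge8q_0/9$ and
\begin{equation}
 3S+\frac{2-4s^2}{S}\ge\frac{23S}{9}+\frac2S\ge\frac{41}{9}>\frac92 .
\end{equation}
Hence $\partial_s\mathcal G>0$ on the whole leg.

On the second leg,
\begin{equation}
 s\,\partial_S\mathcal G=-\left(\frac Lq+q\right)\frac{2x}{S(1-x)}-3+\frac{2}{S^2}+4x^2 .
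\end{equation}
Since $L/q+q\ge4$ and $1/S\ge x$, this is at most $-1-4x^2<0$.
This proves Eq.~\eqref{eq:F}.

Now let $\delta=\ln(W_1/W_0)$.
We have $\partial\mathcal G/\partial\ln W=-(L/q+q)/s\le-4$, so
\begin{equation}
 D\delta=a\,\delta+F
\end{equation}
with a continuous coefficient $a\le-4$.
At the centre $\gamma\simeq\frac{4\pi}{3}(\eps_c+3P_c)r^2$ in each star.
Thus $\delta$ stays bounded there, while $E=\exp(-\int a\,dr/r)$ tends to zero.
It follows that
\begin{equation}
 \delta(r)=\frac1{E(r)}\int_0^rEF\,\frac{d\tilde r}{\tilde r}\ge0 .
 \label{eq:duhamel}
\end{equation}

Outside both stars the backgrounds coincide.
There $W_1\ge W_0$ means $q_1\ge q_0$ and $y_1\le y_0$, strictly unless $m_1\equiv m_0$.
With $H_0$ and $H_1$ normalized as the right side of Eq.~\eqref{eq:ext},
\begin{equation}
 \frac{y_0-y_1}{(2\ell-1)!!}=(\bar\Lambda_{\ell,1}-\bar\Lambda_{\ell,0})\,
 \frac{\hat Q_\ell D\hat P_\ell-\hat P_\ell D\hat Q_\ell}{H_0H_1}.
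\end{equation}
The last fraction is positive at large $r$, which completes the proof.
\end{proof}

\subsection{Rotational response}

The same hypothesis orders the moment of inertia.

\begin{theorem}
\label{th:inertia}
If two stars of equal mass satisfy Eq.~\eqref{eq:nested}, then $I_1\ge I_0$.
Equality implies $m_1\equiv m_0$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:DY}, $\delta=Y_1-Y_0$ obeys $D\delta=a\,\delta+F$, now with $a=4-(Y_0+Y_1+3S_1)/s_1$ and
\begin{multline}
 F=\left[Y_0(Y_0+3S_0)-2\right]\left(\frac1{s_0}-\frac1{s_1}\right)\\
 +\frac{3Y_0(S_0-S_1)}{s_1}.
\end{multline}
Equation~\eqref{eq:b2} and Lemma~\ref{lem:in} give $F\ge0$, strictly wherever $m_1<m_0$.
At the centre $a\to-3$ and $\delta\to0$, so Eq.~\eqref{eq:duhamel} applies again.
Outside both stars $Y_1\ge Y_0$ means $\eta_1\ge\eta_0$, and Eq.~\eqref{eq:I} is strictly increasing in $\eta$.
\end{proof}

We can now state the dependence on the axion angle.
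All central pressures are restricted to $P_c\le P_{\max}$.

\begin{corollary}
\label{cor:theta}
Assume \textup{(A)} and \textup{(B)} of Sec.~\ref{sec:expansion}, and take the EOS~\eqref{eq:shift} to first order in $m_q$.
A mass supported at one angle is supported at every larger angle up to $\pi$.
For the principal star of that mass, $R$ is nondecreasing in $\theta$, and $I$ and all $\bar\Lambda_\ell$ are strictly increasing.
In the unexpanded model, the same ordering holds between any two given angles for sufficiently small $m_q$.
\end{corollary}

\begin{proof}
Equation~\eqref{eq:thetaorder} gives hypothesis (i) of Theorem~\ref{th:mass}.
The two stars have different surface densities, so $m_1\not\equiv m_0$.
Theorems~\ref{th:tide} and~\ref{th:inertia} then give strict inequalities.
\end{proof}

The couplings, the strange-quark mass and $B$ enter only through (A) and (B).

For the five tables at $m_q=5.5$~MeV, the possible crossing near the surface must be considered (Sec.~\ref{sec:properties}).
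Raising $B$ translates all five curves equally in the $(\eps,P)$ plane.
Once $B$ exceeds the tabulated value by about $8$~MeV\,fm$^{-3}$, the reported ordering covers all tabulated $P\ge0$.
The theorems then order the five sequences at every mass and multipole.

At the tabulated $B$, they do so for each star that satisfies Eq.~\eqref{eq:J}.
We have not evaluated this integral for the tables.
Some such condition is necessary.
Very light stars are nearly uniform, with $R^3\simeq3M/(4\pi\eps_s)$, so their order is reversed whenever $\eps_1(0)>\eps_0(0)$.

\subsection{Approximate relations within the EOS family}

The theorems also bound the size of a change.
Let $\eps_0$ and $\eps_1$ be given at all pressures, and define $\eps^{(\kappa)}(P)=\kappa^{-2}\eps_0(\kappa^2P)$.
The stars of $\eps^{(\kappa)}$ are those of $\eps_0$ with all lengths and masses multiplied by $\kappa$, a scaling familiar from the bag model~\cite{Witten}.
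If $\eps^{(\kappa_+)}\le\eps_1\le\eps^{(\kappa_-)}$, two applications of the theorems give
\begin{gather}
 \kappa_-\le M_{\max,1}/M_{\max,0}\le\kappa_+,\\
 \bar X_0(M/\kappa_-)\le\bar X_1(M)\le\bar X_0(M/\kappa_+).
 \label{eq:bracket}
\end{gather}
Here $M<\kappa_-M_{\max,0}$, and $\bar X$ is any of $1/C$, $\bar I=I/M^3$ and $\bar\Lambda_\ell$ for the principal star.

Each point $(\bar\Lambda_1,\bar I_1)$ of EOS $1$ thus lies in a rectangle with two opposite corners on the I-Love curve of EOS $0$.
The same holds for the $\bar I$--$C$ curve.
The rectangle shrinks to a point as $\kappa_+/\kappa_-\to1$ on a continuous branch, however far the common value is from one.
This bound does not reproduce the subpercent accuracy of the fits in Ref.~\cite{Islam}.

If $\eps_\chi$ has a constant sound speed, the first-order shift~\eqref{eq:shift} is exactly a rescaling, with $\kappa^{-2}\propto\eps_s$.
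The normalized relations are then independent of $\theta$.
Since $\eps_s$ is linear in $\cos(\theta/2)$,
\begin{equation}
 \frac{1}{M_{\max}^2(\theta)}=\frac{\cos(\theta/2)}{M_{\max}^2(0)}+\frac{1-\cos(\theta/2)}{M_{\max}^2(\pi)}.
 \label{eq:law}
\end{equation}
For the PNJL tables this is only an approximation, because their sound speed varies.
It nevertheless matches the three intermediate published masses to $0.21\%$ or better (Table~\ref{tab:mass}).

\begin{table}[t]
\caption{Maximum masses in $M_\odot$. Equation~\eqref{eq:law} is evaluated with the endpoint values $1.6770$ and $1.9531$ of Ref.~\cite{Islam}.}
\label{tab:mass}
\centering
\begin{tabular}{lccc}
\hline\hline
$\theta$ & $\pi/3$ & $\pi/2$ & $2\pi/3$\\
\hline
Eq.~\eqref{eq:law} & 1.7073 & 1.7455 & 1.7994\\
Ref.~\cite{Islam} & 1.7063 & 1.7432 & 1.7957\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Observational implications}

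In an ordered family, a heavy pulsar bounds $\theta$ from below, and an upper limit on $\bar\Lambda$ at known mass bounds it from above.
An exact measurement of $I$ or $\bar\Lambda$ for a principal star of known mass is compatible with at most one angle.
Sequences computed at two angles bracket those at all intermediate angles.

Two further consequences do not depend on the quark model.
First, every star has $m(r)\ge Mr^3/R^3$ for $r\le R$, since its density does not increase outward.
The uniform star of the same $M$ and $R$ exists because $C<4/9$.
Theorems~\ref{th:tide} and~\ref{th:inertia} give
\begin{equation}
 k_\ell\le k_\ell^{\rm unif}(C),\qquad \bar I\le\bar I^{\rm unif}(C),
\end{equation}
with equality only for the uniform star.
This proves the suggestion of Ref.~\cite{Katagiri} for the electric Love numbers and the moment of inertia; for earlier bounds on the latter, see Ref.~\cite{SH}.
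Uniform stars of equal mass are themselves ordered by their radii.
A star is therefore never smaller than the uniform star with the same $M$ and $\bar\Lambda$, or the same $M$ and $I$.

Second, suppose that the EOS is known up to $(P_m,\eps_m)$ and that $c_s\le c_m$ above this point.
Every admissible continuation obeys
\begin{equation}
 \eps(P)\ge\eps_m+(P-P_m)/c_m^2 .
\end{equation}
The continuation that saturates this inequality is stiffer than all the others.
It therefore has the largest maximum mass, and its principal star has the largest $R$, $I$ and $\bar\Lambda_\ell$ at each mass.
For $c_m=1$ this is the extremal property behind the upper limits of Refs.~\cite{RR,VF,SL}.
Here it is established analytically and globally, for every matching point and multipole, against competitors with any finite number of phase transitions.

\section{Conclusions}
\label{sec:conclusions}

We have proved that stiffening an EOS cannot reduce the maximum mass or the radius of the principal star at fixed mass.
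Unless that star is unchanged, its moment of inertia and all its electric tidal deformabilities increase strictly.
The result holds in full GR for every admissible pair, and an integral condition extends it to EOSs that cross.

For chirally restored axion-PNJL matter, the angle lowers the effective bag constant at first order in the light-quark mass.
The trends that Islam \textit{et al.} found at five angles then hold for all angles, all supported masses and all multipoles, and for all couplings that satisfy (A) and (B).
For their particular tables, our conclusion is conditional on Eq.~\eqref{eq:J} because of the surface layer.

We have not treated the spin-induced quadrupole moment, the rotational mass shift or the causal lower limits of Ref.~\cite{SL}.
A natural next step is to ask whether the second-order rotational equations also admit a form free of the energy density.

\section*{Data availability}
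No numerical data were generated. The stellar and EOS values quoted are from Ref.~\cite{Islam}.

\begin{thebibliography}{99}
\bibitem{LS} J. M. Lattimer and B. F. Schutz, Astrophys. J. \textbf{629}, 979 (2005).
\bibitem{GW} B. P. Abbott \textit{et al.}, Phys. Rev. Lett. \textbf{119}, 161101 (2017).
\bibitem{Hartle67} J. B. Hartle, Astrophys. J. \textbf{150}, 1005 (1967).
\bibitem{Hinderer} T. Hinderer, Astrophys. J. \textbf{677}, 1216 (2008); \textbf{697}, 964(E) (2009).
\bibitem{DN} T. Damour and A. Nagar, Phys. Rev. D \textbf{80}, 084035 (2009).
\bibitem{YY} K. Yagi and N. Yunes, Science \textbf{341}, 365 (2013).
\bibitem{RR} C. E. Rhoades and R. Ruffini, Phys. Rev. Lett. \textbf{32}, 324 (1974).
\bibitem{Hartle78} J. B. Hartle, Phys. Rep. \textbf{46}, 201 (1978).
\bibitem{SH} A. G. Sabbadini and J. B. Hartle, Ann. Phys. (N.Y.) \textbf{104}, 95 (1977).
\bibitem{VF} E. D. Van Oeveren and J. L. Friedman, Phys. Rev. D \textbf{95}, 083014 (2017).
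\bibitem{SL} B. Sun and J. M. Lattimer, arXiv:2612.43228.
\bibitem{Chan} T. K. Chan, A. P. O. Chan, and P. T. Leung, Phys. Rev. D \textbf{93}, 024033 (2016).
\bibitem{Hu} Z. Hu, Y. Gao, and L. Shao, arXiv:2505.13110.
\bibitem{Katagiri} T. Katagiri, G. R. Mukkamala, and K. Yagi, arXiv:2505.05429.
\bibitem{Zhou} R. Zhou \textit{et al.}, arXiv:2607.23948.
\bibitem{Islam} S. Islam, A. Banerjee, J. Rayimbaev, and S. Mukhtar, arXiv:2610.38343.
\bibitem{LeutSm} H. Leutwyler and A. Smilga, Phys. Rev. D \textbf{46}, 5607 (1992).
\bibitem{Zhang} L. Zhang, L.-M. Liu, and M. Huang, Phys. Rev. D \textbf{112}, 096025 (2025), arXiv:2507.02697.
\bibitem{RS} A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. \textbf{8}, 985 (1991).
\bibitem{Bondi} H. Bondi, Proc. R. Soc. Lond. A \textbf{282}, 303 (1964).
\bibitem{KS} P. Karageorgis and J. G. Stalker, Class. Quantum Grav. \textbf{25}, 195021 (2008).
\bibitem{TK} J. Tak\'atsy and P. Kov\'acs, Phys. Rev. D \textbf{102}, 028501 (2020).
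\bibitem{Buchdahl} H. A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).
\bibitem{Sattinger} D. H. Sattinger, \textit{Topics in Stability and Bifurcation Theory} (Springer, Berlin, 1973).
\bibitem{Witten} E. Witten, Phys. Rev. D \textbf{30}, 272 (1984).
\end{thebibliography}

\end{document}
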